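\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}

\title[Non-unimodal Gorenstein algebras presented by quadrics]
{The codimension of non-unimodal Artinian Gorenstein algebras presented by quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach Artinian Gorenstein algebras presented by quadrics to weighted graphs, and we prove an inequality for the Hilbert vectors of all such quadratic Gorenstein algebras. It follows that, in socle degree $d$, the least codimension in which the Hilbert vector can be non-unimodal is $d+\Theta(\sqrt d)$. The examples of Gondim--Zappal\`a and McCullough--Seceleanu have codimension exponential in $d$. We also estimate, for every $k$, the least codimension in which the Hilbert vector can drop by degree $k$.
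\end{abstract}

\maketitle

\section{Introduction}

Many of the known pathologies of Hilbert functions were found by realizing a generating function from combinatorics as a Hilbert series. In this paper we realize the partition function of the antiferromagnetic Ising model on a graph as the Hilbert series of an Artinian Gorenstein algebra presented by quadrics. Two ordered phases of the model then give two peaks of the Hilbert vector, at a very small cost in codimension.

We work over a field $\K$ of characteristic zero. Migliore and Nagel \cite{MN} conjectured that Artinian Gorenstein algebras presented by quadrics have the weak Lefschetz property, which would force their Hilbert vectors $(h_0,\ldots,h_d)$ to be unimodal. Gondim and Zappal\`a \cite[Corollary 3.8]{GZ1} disproved this for every socle degree $d\geq4$. Their Tur\'an algebras $TA(a_1,\ldots,a_{d-1})$, with the $a_i$ large and nearly equal, are even \emph{totally non-unimodal}: $h_1>h_2>\cdots>h_{\lfloor d/2\rfloor}$. The codimension $r=h_1$ is very large. Every Tur\'an algebra has $r>2^{d-1}$, and $h_1>h_2$ requires $\sum1/a_i<1$, hence $r>(d-1)^{d-1}$.

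Later, Gondim and Zappal\`a \cite{GZ2} found smaller counterexamples to the conjecture, such as one with the unimodal Hilbert vector $(1,8,8,1)$. D'Al\`i and Venturello \cite{DV} determined which algebras of \cite{GZ1} are Koszul. Holleben and Nicklasson \cite{HN} gave further Koszul counterexamples, and realized every ordering of $h_1,\ldots,h_{\lfloor d/2\rfloor}$ by Gorenstein algebras that need not be quadratic. Closest to our subject, McCullough and Seceleanu \cite[Theorem 4.3]{MS} constructed non-unimodal quadratic examples for $d\geq8$, with $r$ of order $4^d/d^{3/2}$. On the other hand, one always has $r\geq d$, with equality for complete intersections. This leaves a wide range for the following question.

\begin{question}
For $2\leq k\leq d/2$, let $\nu(d,k)$ be the least codimension of an Artinian Gorenstein algebra presented by quadrics, of socle degree $d$, for which $h_0\leq h_1\leq\cdots\leq h_k$ fails. How large is $\nu(d,k)$? In particular, how large is $\nu(d)=\nu(d,\lfloor d/2\rfloor)$, the least codimension in which unimodality fails?
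\end{question}

We prove that there is an absolute constant $\kappa$ such that
$$d+\sqrt d<\nu(d)\leq d+\kappa\sqrt d\qquad(d\geq4).$$
For $d\geq6$, every codimension $r\geq d+\kappa\sqrt d$ carries a non-unimodal example with a Gr\"obner basis of quadrics, hence a Koszul one. In the whole range $2\leq k\leq d/2$ we obtain
$$\frac1{160}\cdot\frac{d-2k+\sqrt d}{k}\ \leq\ \log\frac{\nu(d,k)}{d}\ \leq\ \kappa\cdot\frac{d-2k+\sqrt d}{k}.$$
We also get total non-unimodality in codimension less than $16^{d-1}$, and exponential growth is necessary for this.

The bound $\nu(d)>d+\sqrt d$ comes from a general fact: for every Gorenstein quotient of an Artinian complete intersection of $r$ quadrics, the sequence
$$h_k\Big/\left(\binom rk+\binom r{d-k}\right)$$
is unimodal. To prove it we pass to an exterior algebra by means of a Clifford algebra, and then use pure resolutions as test objects, in the spirit of Eisenbud and Schreyer \cite{ES}. In this larger class of algebras the threshold for non-unimodality is exactly $d+\sqrt d+O(1)$. For algebras presented by quadrics we do not determine the best coefficient of $\sqrt d$.

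Section 2 collects the tools. In Section 3, Theorem \ref{thm:graph} constructs the algebra of a weighted graph, and Theorems \ref{thm:tree} and \ref{thm:total} give the non-unimodal families. Theorem \ref{thm:ineq} is the general inequality. The bounds stated above are assembled in Theorem \ref{thm:main}, and Proposition \ref{prop:sharp} treats the larger class.

\section{Idealization, Clifford algebras and pure resolutions}

\subsection{Idealization}

We write a standard graded Artinian algebra as $A=Q/I$, with $Q=\K[X_1,\ldots,X_r]$ and $I_1=0$. Its codimension is $r$, its socle degree $d$ is its top degree, and $h_k=\dim A_k$. It is \emph{presented by quadrics} if $I_2$ generates $I$. If $A$ is Gorenstein, then $h_k=h_{d-k}$, so unimodality means $h_0\leq\cdots\leq h_{\lfloor d/2\rfloor}$. The Hilbert series of a graded module $M$ is $H_M(t)$.

Let $B$ be Artinian of socle degree $m$, and put $b_i=\dim B_i$. We grade $\omega_B=\Hom_\K(B,\K)$ by $(\omega_B)_i=B_{m+1-i}^*$. If $B$ is level, that is, if $\omega_B$ is generated in degree one, then the idealization $B\ltimes\omega_B$ is a standard graded Gorenstein algebra of socle degree $m+1$, with $h_k=b_k+b_{m+1-k}$.

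\begin{defin}
We call $B$ \emph{admissible} if it is presented by quadrics, level, and $\omega_B$ is linearly presented over $B$. We allow $B=\K$. We write $\mu(B)=H_{\omega_B}'(1)/H_{\omega_B}(1)$ for the mean degree of $\omega_B$.
\end{defin}

These are the quadratic superlevel algebras of Mastroeni, Schenck and Stillman \cite{MSS}. As they observed, $B\ltimes\omega_B$ is then presented by quadrics: the relations of $B$, those of $\omega_B$, and the products of two generators of $\omega_B$.

\begin{lem}\label{lem:segre}
For every $m\geq2$ there is an admissible algebra $B(m)$ of socle degree $m$ with
$$b_j=\frac{m+1-j}{m+1}\binom{2m+2}{j}\binom{m+j}{j}\qquad(0\leq j\leq m).$$
\end{lem}

\begin{proof}
By \cite[Lemma 4.2]{MS}, the algebra
$$R=\K[X_1,\ldots,X_{2m}]/\big(X_1^2,\ldots,X_{2m}^2,(X_1+\cdots+X_{2m})^2\big)$$
is admissible of socle degree $m$, and for $j\leq m$
$$\dim R_j=\binom{2m}j-\binom{2m}{j-2}=\frac{m+1-j}{m+1}\binom{2m+2}j.$$
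Let $R'$ be a polynomial ring in $m+1$ variables with maximal ideal $\mathfrak n$, and let $B(m)=\bigoplus_jR_j\otimes R'_j$ be the Segre product. Put $M_i=R_{m-i}^*$ and $M'_i=(R'_{m-i})^*$ for $i\geq0$. Up to a shift, $\omega_{B(m)}=\bigoplus_iM_i\otimes M'_i$. The $R$-module $M$ is generated in degree zero with linear relations. So is the $R'$-module $M'$, since it is presented by the transpose of the last map in the linear resolution of $\mathfrak n^{m+1}$.

We conclude by the standard argument for Segre products (see \cite[Chapter 3]{PP}). The kernels of $R_1^{\otimes i}\to R_i$ and of $R_1^{\otimes i}\otimes M_0\to M_i$ are spanned by relations involving two adjacent tensor factors, and likewise for $R'$ and $M'$. The kernel of a tensor product of two surjections is the sum of the two extended kernels. Hence the corresponding kernels for $B(m)$ and $\omega_{B(m)}$ are again spanned by relations on adjacent factors. This says that $B(m)$ is admissible.
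\end{proof}

\subsection{Clifford algebras}

An Artinian algebra presented by quadrics, of codimension $r$, is a quotient of a complete intersection
$$C=Q/(q_1,\ldots,q_r),\qquad\deg q_i=2,\qquad\dim C_k=\binom rk.$$
Let $\F=\K(t_{ij}:1\leq i,j\leq r)$ and $p_i=\sum_jt_{ij}q_j$. Let $D$ be the Clifford algebra over $\F$ of the orthogonal sum $p_1\perp\cdots\perp p_r$, with generators $\gamma_{i1},\ldots,\gamma_{ir}$ for the $i$-th summand. In $Q\otimes_\K D$ the elements $y_i=\sum_aX_a\otimes\gamma_{ia}$ satisfy
$$y_i^2=p_i,\qquad y_iy_j=-y_jy_i\quad(i\neq j).$$
Therefore $M\mapsto M\otimes_\K D$ is an exact functor from graded $C$-modules to graded modules over the exterior algebra $E=\bigwedge_\F\langle y_1,\ldots,y_r\rangle$. It multiplies all dimensions by $\dim_\F D$.

Linearizing forms in this way is classical in the theory of linear Cohen--Macaulay modules \cite{BEH,HUB}. The next lemma is an anticommuting version of the ordered-basis criterion of \cite{OAI}.

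\begin{lem}\label{lem:clifford}
The square-free monomials in $y_1,\ldots,y_r$ form a basis of $C\otimes D$ as a right $D$-module. In particular, $C\otimes D$ is a free $E$-module generated in degree zero.
\end{lem}

\begin{proof}
Let $N=Q\otimes D$ and $N^{(i)}=N/(y_1N+\cdots+y_iN)$. This is a finitely generated module over $(Q\otimes\F)/(p_1,\ldots,p_i)$. We claim that it has depth $r-i$ and Hilbert series $\dim_\F D/(1-t)^{r-i}$. This is clear for $i=0$. If it holds for some $i<r$, then $N^{(i)}$ is maximal Cohen--Macaulay, so $p_{i+1}=y_{i+1}^2$ acts injectively on it. Thus
$$0\to N^{(i)}(-1)\xrightarrow{\ y_{i+1}\ }N^{(i)}\to N^{(i+1)}\to0$$
is exact, and the claim for $i+1$ follows from the depth lemma.

For $i=r$ the claim says that $\sum y_iN$ contains all elements of positive degree. By induction on the degree, the monomials in the $y_i$ generate $N$ as a right $D$-module. So the square-free ones generate $C\otimes D$, and they form a basis by a dimension count.
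\end{proof}

The following statement is a consequence of the Eisenbud--Green--Harris conjecture, of which a proof is given in the preprint \cite{OAI}. We need it only for the lower bounds with $k$ small compared to $d$. For completeness we include an argument for quadrics. The use of leading monomials over a division algebra is from \cite{OAI}.

\begin{prop}\label{prop:KK}
If a graded quotient $C/J$ has $h_j>h_{j-1}$, where $j\geq1$, then $h_j>\binom{2j-1}{j}$.
\end{prop}

\begin{proof}
We first check that $D$ is a division algebra. Let $U$ be the Clifford algebra of the same form over $Z=\K[t_{ij}]$, graded by $\deg\gamma_{ia}=1$ and $\deg t_{ij}=2$. It is finite and free over $Z$, and $D=U\otimes_Z\F$. By \cite{Sj}, $U$ is the Yoneda algebra of the quadratic complete intersection $C^{\otimes r}$. Being the Koszul dual of a finite dimensional Koszul algebra, it has finite global dimension \cite[Chapter 2]{PP}. So every finitely generated graded $U$-module has a finite free resolution, and its $Z$-rank is a multiple of that of $U$. In particular $uU$ has full rank for every homogeneous $u\neq0$, so multiplication by $u$ is injective. Hence $U$ is a domain and $D$ is a division algebra.

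Expand the elements of $J\otimes D$ in the basis of Lemma \ref{lem:clifford}, ordered lexicographically. By Gaussian elimination over $D$, there are $\dim J_i$ leading monomials of degree $i$. Square-free multiples of leading monomials are leading monomials. The remaining monomials thus form a simplicial complex with $h_i$ faces of cardinality $i$. Write $h_j=\binom xj$ with $x\geq j$ real. Lov\'asz's form of the Kruskal--Katona theorem \cite[13.31]{Lo} gives $h_{j-1}\geq\binom x{j-1}$. Therefore $x>2j-1$.
\end{proof}

\subsection{Pure resolutions and binomial coefficients}

We use the following theorem of Eisenbud, Fl\o ystad and Weyman \cite{EFW}; see also \cite[Theorem 0.1]{ES}.

\begin{thm}\label{thm:pure}
For all integers $d_0<\cdots<d_r$ there is a nonzero graded module $T$ of finite length over $\F[z_1,\ldots,z_r]$ such that $\Tor_i(T,\F)$ is concentrated in degree $d_i$ for each $i$.
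\end{thm}

\begin{lem}\label{lem:binom}
Let $r\geq d$, $e=r-d$ and $w_k=\binom rk+\binom r{d-k}$. Let $1\leq k\leq d/2$. If $e\leq d+1-2k$ or $e^2\leq r+2$, then $w_{k-1}\leq w_k$.
\end{lem}

\begin{proof}
Put $x=d+1-2k$. From $\binom rj-\binom r{j-1}=\frac{r+1-2j}{r+1}\binom{r+1}j$ we get
$$(r+1)(w_k-w_{k-1})=(e+x)\binom{r+1}k-(e-x)\binom{r+1}{k+x}.$$
This settles the case $e\leq x$. Let $e>x$, and put $s=r+2$ and $\phi(a)=\frac{(s+a)(a-1)}{(s-a)(a+1)}$. Telescoping gives
\begin{equation}\label{eq:w}
(r+1)(w_k-w_{k-1})=(e+x)\binom{r+1}k\Big(1-\prod_b\phi(e+b)\Big),
\end{equation}
where $b$ runs over the symmetric set $\{1-x,3-x,\ldots,x-1\}$. All factors $\phi(e+b)$ are positive, and
\begin{equation}\label{eq:phi}
\phi(e+b)\phi(e-b)-1=\frac{4e(s-1)(e^2-s-b^2)}{\big((s-e)^2-b^2\big)\big((e+1)^2-b^2\big)},
\end{equation}
with positive denominator. If $e^2\leq s$, the product in \eqref{eq:w} is therefore at most $1$.
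\end{proof}

\section{The main results}

\begin{defin}
A \emph{weighted graph} $\Gamma$ is a finite simple graph with vertex set $V$, together with a positive integer $a_\epsilon$ for each edge $\epsilon$ and an admissible algebra $B_v$ for each vertex $v$. We write $m_v$ for the socle degree of $B_v$, and $\omega_v=\omega_{B_v}$. For $S\subseteq V$, the \emph{cut} $\partial S$ is the set of edges with exactly one end in $S$. We call $\Gamma$ \emph{plain} if $B_v=\K$ for all $v$.
\end{defin}

\begin{thm}\label{thm:graph}
For every weighted graph $\Gamma$ there is an Artinian Gorenstein algebra $A_\Gamma$, presented by quadrics, with Hilbert series
\begin{equation}\label{eq:H}
\sum_{S\subseteq V}\ \prod_{\epsilon\in\partial S}a_\epsilon\prod_{v\in S}H_{\omega_v}(t)\prod_{v\notin S}H_{B_v}(t).
\end{equation}
Its socle degree and codimension are
$$\sum_v(m_v+1)\qquad\text{and}\qquad\sum_v\Big(\dim(B_v)_1+\dim(\omega_v)_1\prod_{\epsilon\ni v}a_\epsilon\Big).$$
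If $\Gamma$ is plain, the ideal of $A_\Gamma$ has a Gr\"obner basis of quadrics.
\end{thm}

\begin{proof}
We construct $A_\Gamma$ by induction on the number of edges. It will carry an additional $\mathbb N^V$-grading, supported on the characteristic vectors of subsets $S\subseteq V$, whose components have the summands of \eqref{eq:H} as Hilbert series. In particular the socle lies in the component $S=V$, and linear forms occur only for $|S|\leq1$. If there are no edges we take $\bigotimes_v(B_v\ltimes\omega_v)$.

Suppose that $A=Q/I$ has been constructed, and add an edge $uv$ of weight $a$. The degrees at $u$ and $v$ give a decomposition $A=A_{00}\oplus A_{10}\oplus A_{01}\oplus A_{11}$. Let $W=\K^a$, and let $P$ be the bigraded algebra with
$$P_{00}=\K,\qquad P_{10}=W,\qquad P_{01}=W^*,\qquad P_{11}=\K,$$
in which $W\otimes W^*\to\K$ is the evaluation. Put $A'=\bigoplus A_{ij}\otimes P_{ij}$, with both gradings taken from $A$. The component $S$ is multiplied by $a$ exactly when $uv\in\partial S$, as required. The pairing of $A'$ into its top degree is a sum of tensor products of perfect pairings, so $A'$ is Gorenstein.

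Let $Y_u$ and $Y_v$ be the spaces of linear forms in $A_{10}$ and $A_{01}$. Put $\bar Q=Q/((Y_u)^2+(Y_v)^2)$ and write $A=\bar Q/\bar I$. Divide the polynomial ring on $A'_1$ by the quadrics
$$\operatorname{Sym}^2(Y_u\otimes W),\quad\operatorname{Sym}^2(Y_v\otimes W^*),\quad Y_u\otimes Y_v\otimes\ker(W\otimes W^*\to\K).$$
The quotient is $\bigoplus\bar Q_{ij}\otimes P_{ij}$. It maps onto $A'$ with kernel $\bigoplus\bar I_{ij}\otimes P_{ij}$. The ideal $\bar I$ is generated by bihomogeneous quadrics, and $P_{ij}P_{i'j'}=P_{i+i',j+j'}$ for all indices. So this kernel is generated by quadrics as well. This completes the induction. The socle degree and the codimension are read from \eqref{eq:H}.

Now let $\Gamma$ be plain, and choose dual bases of $W$ and $W^*$ for each edge. The variables are then $X_{v,\alpha}$, with $v\in V$ and $\alpha\in\prod_{\epsilon\ni v}\{1,\ldots,a_\epsilon\}$. The following quadrics vanish in $A_\Gamma$:
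\begin{enumerate}
\item $X_{v,\alpha}X_{v,\beta}$;
\item $X_{u,\alpha}X_{v,\beta}$, if $\epsilon=uv$ is an edge and $\alpha_\epsilon\neq\beta_\epsilon$;
\item $X_{u,\alpha}X_{v,\beta}-X_{u,\alpha'}X_{v,\beta'}$, if $\epsilon=uv$ is an edge, $\alpha_\epsilon=\beta_\epsilon>1$, and $\alpha',\beta'$ are obtained by changing this entry to $1$.
\end{enumerate}
Take a term order refining the weights $\operatorname{wt}X_{v,\alpha}=\sum_\epsilon\alpha_\epsilon$. The monomials divisible by none of the leading terms are the $\prod_{v\in S}X_{v,\alpha_v}$ in which all entries on edges inside $S$ equal $1$. For a given $S$ there are $\prod_{\epsilon\in\partial S}a_\epsilon$ of them. By \eqref{eq:H}, these quadrics form a Gr\"obner basis.
\end{proof}

\begin{rmk}
For plain $\Gamma$, the series \eqref{eq:H} is the Ising partition function $\sum_St^{|S|}\prod_{\epsilon\in\partial S}a_\epsilon$. The Macaulay dual generator is $\sum_\alpha\prod_vx_{v,\alpha|_v}$, where $\alpha$ runs over the labellings of all edges. It is known in complexity theory as the graph tensor of $\Gamma$; see \cite{CVZ}. The Tur\'an algebra $TA(a_1,\ldots,a_{d-1})$ of \cite{GZ1} is the case of a star with weights $a_1,\ldots,a_{d-1}$. Its codimension is exponential because the center has $d-1$ neighbours. This suggests using trees of bounded degree.
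\end{rmk}

To adjust the codimension we use, for $c\geq2$, the Gorenstein algebra $G_c$ with dual generator $x_1x_2+x_3^2+\cdots+x_c^2$ and Hilbert vector $(1,c,1)$. In a term order with $X_i^2>X_1X_2$ for $i\geq3$, every quadratic monomial except $X_1X_2$ is a leading term. So $G_c$ has a Gr\"obner basis of quadrics.

\begin{defin}
Let $B$ be admissible of socle degree $m\geq1$, let $n=2^\ell\geq2$, and let $z,c\geq2$. Let $\Gamma$ consist of the complete binary tree with $n$ leaves and of $z-2$ isolated vertices. The leaves have height $0$, and an edge between heights $j-1$ and $j$ has weight $a_j=mj(j+1)$. The $n$ leaves carry $B$ and all other vertices carry $\K$. We put $A(B,n,z,c)=A_\Gamma\otimes G_c$.
\end{defin}

\begin{thm}\label{thm:tree}
The Gorenstein algebra $A=A(B,n,z,c)$ is presented by quadrics. Its socle degree is $d=n(m+2)+z-1$. Its codimension is $r_0+c$, where $r_0$ does not depend on $c$ and
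$$r_0\leq d+n(b_1+2mb_m+\kappa_0m^3),\qquad\kappa_0=\sum_{j\geq1}2^{-j}(j+2)^6.$$
If $\mu(B)\leq3$ and $k$ is an integer with
\begin{equation}\label{eq:cond}
z+6\sqrt z+80n+2\leq2k\leq d,
\end{equation}
then $h_0\leq h_1\leq\cdots\leq h_k$ fails for $A$.
\end{thm}

\begin{proof}
There are $n2^{-j}$ vertices of height $j\geq1$, and each contributes at most $a_{j+1}^3$ to the codimension. So the first assertions follow from Theorem \ref{thm:graph}.

Let $\xi$ be a random integer with $\Pr(\xi=i)=h_i/\dim A$. Then $\xi=\eta+\zeta$ with $\eta,\zeta$ independent, where $\eta$ comes from the tree and $\zeta$ from the factor $(1+t)^{z-2}(1+ct+t^2)$ of $H_A$. The variable $\zeta$ has mean $z/2$ and variance at most $z/4$. By Chebyshev's inequality,
$$\Pr\big(|\zeta-z/2|<\sqrt z\big)\geq3/4.$$

Since $H_{B_v}(1)=H_{\omega_v}(1)$, formula \eqref{eq:H} describes $\eta$ as follows. Choose a set $S$ of vertices of the tree with probability proportional to $\prod_{\epsilon\in\partial S}a_\epsilon$. Then add independent degrees, one for each vertex, distributed according to $H_{\omega_v}$ if $v\in S$ and to $H_{B_v}$ otherwise.

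On a tree, $S$ is determined by $\partial S$ and by whether it contains the root, and these data are arbitrary. Hence the root lies in $S$ with probability $1/2$ and, independently, each edge of weight $a_j$ lies outside $\partial S$ with probability $1/(1+a_j)$. Let $\mathcal G$ be the event that the root is in $S$ if $\ell$ is even, and outside $S$ if $\ell$ is odd. Given $\mathcal G$, a leaf is in $S$ whenever its whole path to the root is in $\partial S$. So it is outside $S$ with probability at most $\sum_j1/a_j\leq1/m$, and its expected contribution to $\eta$ is at most $\mu(B)+m\cdot\frac1m\leq4$. Each of the other $n-1$ vertices contributes at most $1$. Thus $\mathbb E(\eta\mid\mathcal G)\leq5n$, and Markov's inequality gives
$$\Pr(\eta<20n)\geq\tfrac12\cdot\tfrac34.$$

It follows that $\Pr(\xi\in J)\geq9/32$ for the open interval
$$J=\big(z/2-\sqrt z,\ z/2+\sqrt z+20n\big).$$
Its translate $J'=J+\lceil20n+2\sqrt z\rceil$ is disjoint from $J$, and both lie below $k$ by \eqref{eq:cond}. If $h_0\leq\cdots\leq h_k$, then $\Pr(\xi\in J')\geq\Pr(\xi\in J)$, and so $\Pr(\xi<d/2)\geq9/16$. This contradicts $h_i=h_{d-i}$.
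\end{proof}

For drops in low degree we use the algebras of Lemma \ref{lem:segre}.

\begin{thm}\label{thm:total}
For $m\geq3$ we have $\mu(B(m))\leq3$. The idealization $B(m)\ltimes\omega_{B(m)}$ is a totally non-unimodal Gorenstein algebra presented by quadrics, of socle degree $d=m+1$ and codimension $b_1+b_m<16^{d-1}$.
\end{thm}

\begin{proof}
We have $b_1+b_m\leq2m(m+1)+\binom{2m}m^2<16^m$. For $1\leq j\leq m$,
$$\frac{b_j}{b_{j-1}}=\frac{2m+3-j}{j}\cdot\frac{m+1-j}{m+2-j}\cdot\frac{m+j}{j}.$$
The three factors are at least $\frac{j+1}j$, $\frac12$ and $2$ respectively.

Keeping the second factor, we get $b_{m-i}/b_{m-i-1}\geq2(i+1)/(i+2)$. So the ratio of $b_{m-i}$ to $(i+1)2^{-i}$ is non-increasing in $i\geq0$. The mean of $i$ for the weights $b_{m-i}$ is then at most its mean for the weights $(i+1)2^{-i}$, which is $2$. Hence $\mu(B(m))\leq3$.

Let $2\leq q\leq d/2$ and $p=m+2-q$, so that $q<p\leq m$. Keeping now the first factor, we get
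$$b_p-b_{p-1}\geq\frac{2q-1}{p}\,b_{p-1}\geq\frac{2q-1}{p}\cdot\frac{p}{q+1}\,b_q\geq b_q.$$
Therefore $h_{q-1}-h_q=(b_p-b_{p-1})-(b_q-b_{q-1})>0$.
\end{proof}

We turn to the obstruction.

\begin{thm}\label{thm:ineq}
Let $A=C/J$ be a graded Gorenstein quotient, of socle degree $d$, of an Artinian complete intersection $C$ of $r$ quadrics. Put $w_k=\binom rk+\binom r{d-k}$. Then
$$\frac{h_0}{w_0}\leq\frac{h_1}{w_1}\leq\cdots\leq\frac{h_{\lfloor d/2\rfloor}}{w_{\lfloor d/2\rfloor}}.$$
\end{thm}

\begin{proof}
Put $e=r-d$. If $e=0$, then $A=C$ and all ratios equal $1/2$. Let $e\geq1$. Since $A$ and $C$ are Gorenstein, $(0:_CJ)=\Hom_C(A,C)\simeq A(-e)$. So there are maps of graded $C$-modules $C\twoheadrightarrow A\hookrightarrow C(e)$. By Lemma \ref{lem:clifford} they give maps of graded $E$-modules
\begin{equation}\label{eq:sandwich}
E^{N}\twoheadrightarrow A\otimes D\hookrightarrow E(e)^{N},\qquad N=\dim_\F D.
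\end{equation}

Fix $1\leq k\leq d-1$. Apply Theorem \ref{thm:pure} to the $r+1$ integers
$$\{0,1,\ldots,r+2\}\setminus\{d-k+1,\ r-k+1\}.$$
Here $d_0=0$ and $d_r=r+2$, so $T$ is generated in degree $0$ and has its socle in degree $2$. Thus $T=T_0\oplus T_1\oplus T_2$, and all $\tau_i=\dim T_i$ are positive. For a graded $E$-module $M$, multiplication by $\sum_iy_i\otimes z_i$ gives complexes
$$\mathcal K_j(M):\quad0\to M_{j-1}\otimes T_0\to M_j\otimes T_1\to M_{j+1}\otimes T_2\to0.$$
Identify $E_j$ with $\bigwedge^{r-j}\langle z_1,\ldots,z_r\rangle$, so that the $y_i$ act by contraction. Then $\mathcal K_j(E)$ is the part of degree $r-j+1$ of the Koszul complex of $T$, and its homology is $\Tor_\bullet(T,\F)_{r-j+1}$. By the choice of $T$, both $\mathcal K_k(E)$ and $\mathcal K_{k+e}(E)$ are exact. As $w_i=\dim E_i+\dim E_{i+e}$, this gives
$$\tau_1w_k=\tau_0w_{k-1}+\tau_2w_{k+1}.$$
In $\mathcal K_k(A\otimes D)$ the map on the right is surjective, by the surjection in \eqref{eq:sandwich}. The map on the left is injective, by the injection in \eqref{eq:sandwich}. Hence
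$$\tau_1h_k\geq\tau_0h_{k-1}+\tau_2h_{k+1}.$$

Put $u_i=h_i/w_i$. We have shown that for each $1\leq k\leq d-1$ there is $0<\lambda_k<1$ with $u_k\geq\lambda_ku_{k-1}+(1-\lambda_k)u_{k+1}$. So $u_{k-1}>u_k$ implies $u_k>u_{k+1}$. If $u_{k-1}>u_k$ for some $k\leq d/2$, we would get $u_{k-1}>u_{d-k+1}$ by iteration. This is impossible, since $u_i=u_{d-i}$.
\end{proof}

Combining this with Lemma \ref{lem:binom}, we obtain the following.

\begin{cor}\label{cor:drop}
In the setting of Theorem \ref{thm:ineq}, if $h_{i-1}>h_i$ for some $i\leq d/2$, then $r-d>d+1-2i$ and $(r-d)^2>r+2$.\qed
\end{cor}

\begin{thm}\label{thm:main}
There is an absolute constant $\kappa$ such that the following hold for Artinian Gorenstein algebras presented by quadrics, of socle degree $d\geq4$ and codimension $r$.
\begin{enumerate}
\item If $(r-d)^2\leq r+2$, in particular if $r\leq d+\sqrt d$, then the Hilbert vector is unimodal.
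\item For every $d\geq6$ and every $r\geq d+\kappa\sqrt d$ there is a non-unimodal one whose ideal has a Gr\"obner basis of quadrics.
\item The least codimension of a totally non-unimodal one lies strictly between $\binom{2d-3}{d-1}$ and $16^{d-1}$.
\item For $2\leq k\leq d/2$ and $\delta=d-2k+\sqrt d$,
$$\frac{\delta}{160\,k}\leq\log\frac{\nu(d,k)}{d}\leq\kappa\,\frac{\delta}{k}.$$
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Corollary \ref{cor:drop}. In (3), the upper bound is Theorem \ref{thm:total}. The lower bound is Proposition \ref{prop:KK} with $j=d-1$, since $r=h_{d-1}>h_{d-2}$. Below, all implied constants are absolute.

\emph{The lower bound in (4).} Suppose $h_{i-1}>h_i$ with $i\leq k$. By Corollary \ref{cor:drop}, $r-d>\max(d-2k,\sqrt d)\geq\delta/2$. Note that $\delta\leq2d$. If $d\leq40k$, then
$$\log\frac rd\geq\log\Big(1+\frac\delta{2d}\Big)\geq\frac\delta{4d}\geq\frac\delta{160k}.$$
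Let $x=d/k>40$. Proposition \ref{prop:KK}, with $j=d-i+1$, gives
$$2^{d/2}\leq2^{j-1}\leq\binom{2j-1}j<h_{i-1}\leq\binom r{i-1}\leq\binom rk\leq\Big(\frac{3r}k\Big)^k.$$
Hence $\log(r/d)\geq\frac x2\log2-\log(3x)\geq x/5\geq\delta/(10k)$.

\emph{The upper bound in (4) when $\delta\leq d/180$.} Take $m=88$ and
$$B=\big(\K[X_1,\ldots,X_m]/(X_1,\ldots,X_m)^2\big)^{\otimes m}.$$
This algebra is admissible, since each factor is. We have $H_B=(1+mt)^m$ and $H_{\omega_B}=t(m+t)^m$, so $\mu(B)<2$. Let $n$ be the power of two with $\delta\leq n<2\delta$, and put $z=d+1-90n$. Then $n,z\geq2$ and
$$z+6\sqrt z+80n+2\leq d+6\sqrt d+3-10\delta\leq2k.$$
So Theorem \ref{thm:tree} applies, with $r_0\leq d+O(\delta)$. Now replace $B$ by $\K$ at each leaf, and attach to that leaf $m$ pendant edges of weight $m$, the new vertices carrying $\K$. This leaves \eqref{eq:H} unchanged and makes the graph plain. Letting $c$ vary, we obtain algebras with a Gr\"obner basis of quadrics that violate $h_0\leq\cdots\leq h_k$, in every codimension $r\geq r_0+2$. In particular $\log(\nu(d,k)/d)=O(\delta/d)$.

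\emph{The upper bound in (4) when $\delta>d/180$.} It suffices to show that $\log(\nu(d,k)/d)=O(d/k)$. For $k<100$ this follows from Theorem \ref{thm:total}. For $k\geq100$, let $n\geq2$ be the power of two with $k/100<n\leq k/50$. Write $d+1=n(m+2)+z$ with $2\leq z\leq n+1$. As $d\geq100n$, we have $3\leq m\leq100d/k$. Moreover
$$z+6\sqrt z+80n+2\leq87n+9\leq2k.$$
By Theorems \ref{thm:tree} and \ref{thm:total}, the algebra $A(B(m),n,z,2)$ shows that
$$\nu(d,k)\leq d+2+n(2m\,16^m+\kappa_0m^3)\leq d\exp(O(d/k)).$$

\emph{Part (2).} For $k=\lfloor d/2\rfloor$ we have $\delta\leq\sqrt d+1$. So the case $\delta\leq d/180$ above proves (2) for all but finitely many $d$. For each remaining $d\geq6$, take the plain star with $d-3$ edges of weight $a$. For large $a$ its Hilbert vector $(g_i)$ has $g_2\leq g_1/4$ and $g_3\leq g_1$. For every $c\geq3$, its tensor product with $G_c$ has socle degree $d$, codimension $g_1+c$ and
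$$h_3=g_1+cg_2+g_3\leq cg_1<h_2.$$
Enlarging $\kappa$ completes the proof.
\end{proof}

All the algebras constructed here fail the weak Lefschetz property, as they are not unimodal. We finish by showing that, in the class of algebras to which Corollary \ref{cor:drop} applies, the bound $r>d+\sqrt d$ is optimal up to an additive constant.

\begin{prop}\label{prop:sharp}
For all large $d$ there is a non-unimodal Artinian Gorenstein algebra of socle degree $d$ and codimension less than $d+\sqrt d+6$ whose ideal contains the squares of all the variables.
\end{prop}

\begin{proof}
We may assume $\K=\mathbb Q$. Put $e=\lceil\sqrt d\rceil+1$, $n=d+e$, $k=\lfloor d/2\rfloor$, $j=d-k+1$ and $w_i=\binom ni+\binom n{d-i}$. Apply \eqref{eq:w} and \eqref{eq:phi} with $n$ in place of $r$. There $b^2\leq1$, so $e^2-s-b^2\geq\sqrt d-3$, and the right side of \eqref{eq:phi} is at least a positive constant times $1/n$. Hence
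$$w_{k-1}-w_k\geq\theta\,n^{-3/2}\binom nk$$
for an absolute constant $\theta>0$ and all large $d$.

Let $C=\K[X_1,\ldots,X_n]/(X_1^2,\ldots,X_n^2)$ and $L=\sum X_i$. By \cite{St}, each map $L^{e+1}:C_i\to C_{i+e+1}$ has maximal rank. Its target has dimension $\binom n{d-1-i}$, so it is injective for $i\leq k-1$. Its kernel $N$ in degree $j$ has dimension
$$\binom nj-\binom n{k-2}=\varepsilon\binom nj,\qquad\varepsilon=O(n^{-1/2}),$$
because $j-(k-2)\leq4$ and $k=n/2-O(\sqrt n)$.

Make the monomial basis of $C_j$ orthonormal, and let $\Pi$ be the orthogonal projection onto $N$. As $N$ is invariant under permutations of the variables, all diagonal entries of $\Pi$ equal $\varepsilon$. So the average of $\sigma\Pi\sigma^{-1}$, over all sign changes $\sigma$ of the variables, is $\varepsilon\cdot\mathrm{id}$. For a subspace $N'\subseteq C_j$ with orthogonal projection $\Pi'$ we have $\dim(N'\cap\sigma N)\leq\operatorname{tr}(\Pi'\sigma\Pi\sigma^{-1})$. Thus $\dim(N'\cap\sigma N)\leq\varepsilon\dim N'$ for some $\sigma$. Iterating, we find $L_1,\ldots,L_4$ of the form $\sum\pm X_i$ such that
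$$(L_1^{e+1},\ldots,L_4^{e+1}):C\to C(e+1)^4$$
has a kernel of dimension at most $\varepsilon^4\binom nj=O(n^{-2})\binom nk$ in degree $j$.

Let $B$ be the quotient of $C$ by the kernel of this map. Since $B$ embeds in $C(e+1)^4$, it is level of socle degree $d-1$, with $b_{d-1}\leq4$. The Gorenstein algebra $B\ltimes\omega_B$ has socle degree $d$ and is generated by at most $n+4$ linear forms of square zero. For large $d$,
$$h_{k-1}=b_{k-1}+b_j\geq w_{k-1}-O(n^{-2})\binom nk>w_k\geq h_k.\qedhere$$
\end{proof}

\begin{rmk}
We do not claim that the algebras of Proposition \ref{prop:sharp} are presented by quadrics, and we do not know whether $(\nu(d)-d)/\sqrt d$ tends to $1$. The constant $\kappa$ given by our proof is very large, and we have not tried to optimize it. The exponential rate in Theorem \ref{thm:main}(3), which lies between $4$ and $16$, also remains undetermined.
\end{rmk}

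\end{document}
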